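\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\title{The exact complexity of finite chromatic numbers under determinacy, in any dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Sig}{{\bf\Sigma}^{2}_{1}}
\newcommand{\Del}{{\bf\Delta}^{2}_{1}}
\newcommand{\AD}{{\rm AD}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\FF}{{\cal F}}
\newcommand{\pf}[1]{\noindent{\bf #1.}\ }
\newcommand{\pt}{\medskip\noindent$\bullet$\ }
\newcommand{\qed}{\hfill$\square$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\maketitle

\noindent{\bf Abstract.} The known dichotomies for countable colorability and for
2-colorability apply to all definable colorings, not just to Borel ones. We show that, under
determinacy, no other chromatic number has such a dichotomy, in any dimension. Assuming $\AD^+$,
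we prove that 3-colorability and finite colorability of Borel graphs are $\Sig$-complete. Thus the
quantifier ``there is a coloring'', which ranges over sets of reals, cannot be simplified at all.
This holds even for closed, locally finite, hyperfinite forests that are promised to be either
3-colorable or not finitely colorable. It follows that there is no simple basis for the graphs of
infinite chromatic number, even for arbitrary homomorphisms. We also prove $\Sig$-completeness of
the homomorphism problem into any finite structure that does not have bounded width.

\medskip
\noindent{\it 2020 Mathematics Subject Classification.} Primary: 03E15, 03E60. Secondary: 05C15.

\noindent{\it Keywords and phrases.} Chromatic number, determinacy, dichotomy, dimension.

\section{Introduction.}

We work in ZF+DC, and follow [K] for descriptive set theory. Throughout, $2\leq d\leq\omega$.

\begin{defi} A set $A\subseteq X^d$ is a \underline{digraph} if it contains no constant sequence.
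A \underline{coloring} of $A\subseteq X^d$ is a map $c$ on $X$ such that $(c(x_i))_{i\in d}$ is
non-constant for each $(x_i)_{i\in d}\in A$. For $1\leq\kappa\leq\omega$, we write
$\chi(A)\leq\kappa$ if there is a coloring with values in $\kappa$. If $X$ is Polish and the
coloring can be taken Borel, we write $\chi_B(A)\leq\kappa$.\end{defi}

\pf{Notation} A \underline{graph} is a symmetric digraph of dimension 2, and a \underline{forest}
is an acyclic graph. A Borel graph is \underline{hyperfinite} if its connectedness relation is the
union of an increasing sequence of Borel equivalence relations with finite classes. We write
$B\preceq A$ if some map sends each member of $B$, coordinatewise, to a member of $A$. Such a map is
a \underline{homomorphism}. A family $(A_t)_{t\in2^\omega}$ is closed (Borel, analytic, projective)
if the set $\{(t,x)\mid x\in A_t\}$ is.\bigskip

Two chromatic thresholds are known to be governed by a single obstruction.

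\begin{thm} (a) (Kechris, Solecki, Todor\v cevi\'c [K-S-T] for $d=2$, Lecomte [L] for all $d$)
There is an analytic digraph of dimension $d$ which has no Baire measurable countable coloring, and
has a continuous homomorphism into each analytic digraph of dimension $d$ with no countable Borel
coloring.\smallskip

\noindent(b) (Carroy, Miller, Schrittesser, Vidny\'anszky [C-M-S-V]) There is a Borel graph which
has no Baire measurable 2-coloring, and has a continuous homomorphism into each analytic graph with
no Borel 2-coloring.\end{thm}

The problem of finding a basis for the graphs of infinite chromatic number goes back to [K-S-T].
For Borel colorings, Todor\v cevi\'c and Vidny\'anszky [T-V] ruled out a simple basis, by proving
that finite Borel colorability is ${\bf\Sigma}^1_2$-complete. Their result was extended to forests of
bounded degree in [B-C-G-G-R-V], and to other finite targets in [T] and [G-V]. Projective colorings
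are studied in [R-S].

These completeness results leave room for a dichotomy. The obstructions of Theorem 1.2 defeat
every definable coloring, whereas the argument of [T-V] is about Borel codes. So one may hope that a
basis exists once all definable colorings, or all definable homomorphisms, are allowed. The natural
setting for this question is a model of determinacy. We use Woodin's axiom $\AD^+$, which implies
$\AD$, and holds in $L(\mathbb R)$ whenever $\AD$ does (see [La]).\bigskip

\pf{Notation} A set $P\subseteq2^\omega$ is $\Sig$ if
$$t\in P\ \Leftrightarrow\ \exists B\subseteq2^\omega\ \ \varphi(t,B),$$
where $\varphi$ is a formula of second order arithmetic with a real parameter and a predicate for
$B$. It is $\Del$ if its complement is also $\Sig$. The class $\Del$ contains the projective sets,
and $\Sig\neq\Del$ since $\Sig$ has a universal set. A property of analytic structures is
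\underline{$\Sig$-complete} if it is $\Sig$ in the codes, and each $\Sig$ set is the set of $t$ for
which $A_t$ has the property, for some analytic family $(A_t)$.\bigskip

The property $\chi(A)\leq\kappa$ is $\Sig$ by its very definition. Our main theorem shows that
nothing better can be said.

\begin{thm} ($\AD^+$) Let $P\subseteq2^\omega$ be $\Sig$.\smallskip

\noindent(a) For each integer $k\geq3$, there is a closed family $(G_t)$ of hyperfinite forests of
degree at most $k$ such that $\chi(G_t)\leq3$ if $t\in P$, and $\chi(G_t)=k+1$ if $t\notin P$.
\smallskip

\noindent(b) There is a closed family $(G_t)$ of locally finite hyperfinite forests such that
$\chi(G_t)\leq3$ if $t\in P$, and $\chi(G_t)=\omega$ if $t\notin P$.\end{thm}

This settles every dimension and every countable number of colors.

\begin{thm} ($\AD^+$) Let $2\leq d\leq\omega$ and $1\leq\kappa\leq\omega$, and let $A$ range over
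the analytic digraphs of dimension $d$.\smallskip

\noindent(a) If $\kappa\in\{1,\omega\}$ or $d=\kappa=2$, then $\chi(A)\leq\kappa$ is equivalent to
$\chi_B(A)\leq\kappa$.\smallskip

\noindent(b) In all other cases, the property $\chi(A)\leq\kappa$ is $\Sig$-complete. So is the
property of having a finite coloring, for each $d$. Closed families witness this.\end{thm}

The existence of a homomorphism is itself a $\Sig$ statement. Knowing the exact complexity
therefore excludes a basis even when no regularity is required of the homomorphisms.

\begin{thm} ($\AD^+$) Fix $d$ and one of the properties in Theorem 1.4.(b). There is no projective
family $(B_r)$ of digraphs, together with a $\Sig$ set $R\subseteq2^\omega$, such that a closed
digraph $A$ fails the property exactly when $B_r\preceq A$ for some $r\in R$. The same holds for
Borel or continuous homomorphisms. In particular, no countable set of analytic digraphs is a
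basis.\end{thm}

Finally, the phenomenon is not special to colorings. Recall that a finite relational structure has
\underline{bounded width} if local consistency checking decides which finite structures have a
homomorphism into it. Linear equations over a finite field do not have bounded width.

\begin{thm} ($\AD^+$) Let $\mathbb B$ be a finite structure in a finite relational language, not of
bounded width. For analytic structures, having a homomorphism into $\mathbb B$ is
$\Sig$-complete.\end{thm}

Theorem 1.3 is proved in three steps.

- In Section 2 we express a $\Sig$ statement by constraints of infinite dimension, and make them
finite. Passing through the infinite dimension is an idea used for Borel solutions in [G-V].

- In Section 3 we turn the constraints into a graph, with the gap between 3 and $\omega$. Without a
gap, this goes back to L\"auchli [L\"a], and versions with a gap are studied in [Bo]. Decoding a
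coloring through its influential coordinates is a method from hardness of approximation (see
[D-M-R]). We recall the combination of circle-valued functions with Austin's theorem [A] from recent
work in that area, and claim no priority for it.

- In Section 4 we pass to a forest. We use the games of Marks [M], in the form of the homomorphism
graphs of [B-C-G-G-R-V]; hyperfinite examples first appeared in [C-J-M-S-T]. Our target graph is not
locally countable, so the labels are played digit by digit.

\section{From $\Sig$ statements to clauses.}

We use the following facts. They are due to Solovay and to Martin and Steel [M-S] in $L(\mathbb R)$,
and to Woodin in general (see [La]).

\begin{thm} ($\AD^+$) (a) The class $\Sig$ is closed under real quantifiers, and each $\Sig$
relation on $2^\omega$ can be uniformized.\smallskip

\noindent(b) If $\varphi$ is as above and some $B$ satisfies $\varphi(t,B)$, then some $B\in\Del$
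does.\end{thm}

Recall also that, under $\AD$, all subsets of Polish spaces have the Baire property, and all
ultrafilters on $\omega$ are principal.

\begin{defi} A \underline{clause} over a set $V$ is a finite or infinite sequence
$(v_n,\varepsilon_n)_n$ of elements of $V\times2$. A map $g:V\to2$ \underline{satisfies} it if
$g(v_n)=\varepsilon_n$ for some $n$. A set of clauses is \underline{satisfiable} if one map
satisfies all of them.\end{defi}

\begin{lem} ($\AD^+$) Let $P$ be $\Sig$. There are a Polish space $V_0$ and an analytic family
$(K_t)$ of sets of infinite clauses over $V_0$ such that $t\in P$ if and only if $K_t$ is
satisfiable.\end{lem}

\pf{Proof} We identify $B$ with its characteristic function. Replacing number quantifiers by real
quantifiers and passing to prenex form, we can write $\varphi(t,B)$ as
$$\forall x_0\ \exists y_0\ \dots\ \forall x_q\ \exists y_q\ \
\psi\big(t,\bar x,\bar y,(B(x_i))_{i\leq q},(B(y_i))_{i\leq q}\big),$$
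where the variables range over $2^\omega$ and $\psi$ is Borel. Put
$$V_0:=2^\omega\sqcup\bigsqcup_{i\leq q}\ (2^\omega)^{i+1}\times\omega.$$
A map $g:V_0\to2$ is the same thing as a set $B:=g|2^\omega$ together with functions
$f_i:(2^\omega)^{i+1}\to2^\omega$, where $f_i(x_0,\dots,x_i)(n):=g(x_0,\dots,x_i,n)$. Whenever
$\psi(t,\bar x,\bar y,\bar\varepsilon,\bar\eta)$ is false, we put in $K_t$ the clause listing, in a
fixed order, the pairs
$$(x_i,1-\varepsilon_i),\quad(y_i,1-\eta_i),\quad\big((x_0,\dots,x_i,n),1-y_i(n)\big)\qquad
(i\leq q,\ n\in\omega).$$
Then $g$ satisfies $K_t$ exactly when the $f_i$'s are Skolem functions witnessing $\varphi(t,B)$. So
$t\in P$ if $K_t$ is satisfiable.

Conversely, if $t\in P$, then Theorem 2.1.(b) gives a witness $B\in\Del$. Each relation projective in
$B$ is $\Del$, and can be uniformized, by Theorem 2.1.(a). This provides $f_0,\dots,f_q$
successively.\qed

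This is the only use of $\AD^+$. From now on $\AD$ is enough.

\begin{lem} ($\AD$) Let $(K_t)$ be as above. There are a Polish space $V$ and an analytic family
$(C_t)$ of sets of finite clauses over $V$ such that $C_t$ is satisfiable if and only if $K_t$
is.\end{lem}

\pf{Proof} We add to $V_0$ a variable $[c,I]$ for each $c\in(V_0\times2)^\omega$ and each
$I\subseteq\omega$. For $c=(v_n,\varepsilon_n)_n\in K_t$, $I,J\subseteq\omega$ and $n\in\omega$, we
put in $C_t$ finite clauses expressing
$$g[c,I]\neq g[c,\omega\setminus I],\qquad g[c,I\cap J]=g[c,I]\cdot g[c,J],\qquad
g[c,\{n\}]=1\Rightarrow g(v_n)=\varepsilon_n.$$
If $g$ satisfies $C_t$ and $c\in K_t$, then $\{I\mid g[c,I]=1\}$ is an ultrafilter. It contains a
singleton, so $g$ satisfies $c$. Conversely, a map satisfying $K_t$ extends to a map satisfying
$C_t$: use the principal ultrafilter at the least $n$ with $g(v_n)=\varepsilon_n$.\qed

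\section{From clauses to a gap between three and infinitely many colors.}

No determinacy is used in this section. Let $C$ be a set of finite clauses over a Polish space
$V$.\bigskip

\pf{Notation} Let $\mathbb T:=\mathbb R/\mathbb Z$, and let $|\cdot|_{\mathbb T}$ be the distance to
$0$. Let $\mathbb M$ be the group of maps $x:2^V\to\mathbb T$ depending on finitely many coordinates.
These maps are coded by the points of the Polish space $Y:=\bigsqcup_nV^n\times\mathbb T^{2^n}$. With
the convention $\sup\emptyset=0$, we set
$$\|x\|:=\inf_{C'\subseteq C\ \rm finite}\ \sup\{|x(g)|_{\mathbb T}\mid g\mbox{ satisfies }C'\}.$$
Then $\|x-y\|$ is a pseudometric on $\mathbb M$. Let $H_C\subseteq Y^2$ be the set of pairs of codes
of maps $x,y$ with $\|x-y-\frac12\|<\frac16$. This relation is symmetric. It may have loops, in which
case it has no coloring. If $(C_t)$ is an analytic family, then so is $(H_{C_t})$, since membership
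is witnessed by a finite sequence of clauses satisfying a Borel condition.

\begin{thm} If $C$ is satisfiable, then $\chi(H_C)\leq3$. Otherwise $H_C$ has no finite
coloring.\end{thm}

The first assertion is easy. If $g$ satisfies $C$, then $|x(g)-y(g)|_{\mathbb T}>\frac13$ for each
edge $(x,y)$. So we can color $x$ by the third of the circle containing $x(g)$. For the second
assertion we need the following result of [A], applied to each coordinate of $\mathbb R^k$. We write
$|\cdot|$ for the $\ell^1$ norm.

\begin{thm} (Austin) Fix $k$. For $L,\delta>0$ there is an integer $J(L,\delta)\geq1$ with the
following property. If $S$ is finite and $\Phi:[0,1]^S\to\mathbb R^k$ is $L$-Lipschitz for the
supremum norm on $[0,1]^S$, then there is a Borel $\Psi$, depending on at most $J(L,\delta)$
coordinates, with $\int|\Phi-\Psi|\leq\delta$.\end{thm}

For the rest of this section we fix a coloring of $H_C$ onto an integer $k$. We will show that $C$ is
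satisfiable. Each finite subset of $C$ is satisfiable, since otherwise $H_C=Y^2$.\bigskip

\pf{Notation} Let $M_j\subseteq\mathbb M$ be the set of maps having a code of color $j$. We define
$F:\mathbb M\to\mathbb R^k$ by
$$F(x)_j:=\min\big(1,\ 6\inf_{y\in M_j}\|x-y\|\big).$$
This map is $L$-Lipschitz, where $L:=6k$. If $x\in M_j$, then $F(x)_j=0$ and $F(x+\frac12)_j=1$. Thus
$$|F(x)-F(x+\tfrac12)|\geq1\quad\mbox{for each }x\in\mathbb M.\eqno(1)$$

Let $\cal P$ be the set of pairs $Q=(U,C')$, where $U\subseteq V$ and $C'\subseteq C$ are finite and
the variables of $C'$ are in $U$. It is directed by coordinatewise inclusion, which we denote by
$\leq$. Let $S_Q\neq\emptyset$ be the set of $s\in2^U$ satisfying $C'$. If $Q\leq Q'$ and
$s\in S_{Q'}$, then $s|Q:=s|U$ is in $S_Q$.

We identify $u\in\mathbb R^{S_Q}$ with the element of $\mathbb M$ sending $g$ to $u(g|U)$ mod $1$ if
$g|U\in S_Q$, and to $0$ otherwise. This is additive, and $\|u\|\leq\max_s|u(s)|$. The pullback of
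$u$ to $S_{Q'}$ is at distance $0$ from $u$, and a constant vector is at distance $0$ from the
corresponding constant map. So $F$ does not distinguish them.

For $x\in\mathbb M$ and $b\subseteq S_Q$, the \underline{influence} of $b$ at $x$ is
$$I_Q(x,b):=\EE\,|F(x+u)-F(x+u+1_bu')|,$$
where $u,u'$ are independent and uniform in $[0,1]^{S_Q}$. It is $2L$-Lipschitz in $x$. It is
subadditive in $b$, since the uniform measure is invariant under translations mod $1$. If $w$ vanishes
off $b$, then $(u+w,u+1_bu')$ and $(u,u+1_bu')$ have the same distribution mod $1$. Hence
$\EE\,|F(x+u)-F(x+u+w)|\leq2I_Q(x,b)$. Using (1) for the second inequality, we get
$$I_Q(x,\{s\})\leq2I_Q(x,b)\ \mbox{ if }s\in b,\qquad I_Q(x,S_Q)\geq\tfrac12.\eqno(2)$$
Put $\varepsilon:=1/(10J(L,\frac18))$ and $m:=J(L,\frac\varepsilon2)$. We call $s\in S_Q$
\underline{heavy} at $x$ if $I_Q(x,\{s\})>2\varepsilon$.

\begin{lem} For all $Q$ and $x$, at least one and at most $m$ elements of $S_Q$ are heavy at
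$x$.\end{lem}

\pf{Proof} We apply Theorem 3.2 to $u\mapsto F(x+u)$. Let $E$ be the set of coordinates on which
$\Psi$ depends, and $b:=S_Q\setminus E$. The vectors $u$ and $u+1_bu'$ mod $1$ are both uniform, and
agree on $E$. Thus $I_Q(x,b)\leq2\delta$.

For $\delta=\frac18$, subadditivity and (2) give $\sum_{s\in E}I_Q(x,\{s\})\geq\frac14$, so that some
element of $E$ is heavy. For $\delta=\frac\varepsilon2$, (2) shows that no element of $b$ is
heavy.\qed

The crucial point is that $m$ depends neither on $Q$ nor on $x$. We can therefore move $x$ in a
simplex with more than $m$ vertices.

\begin{lem} There is an integer $D\geq1$, and for each $\sigma=(Q_1,\dots,Q_m)\in{\cal P}^m$ a list
$(e_p(\sigma))_{p<D}$ of elements of $\bigcup_iS_{Q_i}$, with the following property. Let
$Q_0,\dots,Q_m\geq Q$, and let $\sigma_i$ be $(Q_0,\dots,Q_m)$ with $Q_i$ omitted. Then there are
$p_0,\dots,p_m<D$ such that $e_{p_i}(\sigma_i)|Q$ does not depend on $i$.\end{lem}

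\pf{Proof} Let $\Sigma_r:=\{\lambda\in[0,1]^r\mid\max_i\lambda_i=1\}$. Radial projection identifies it
with a simplex with $r$ vertices, whose facets are the sets $\{\lambda_i=0\}$. Fix a finite
$N\subseteq\Sigma_m$ which is $\frac\varepsilon{2L}$-dense for the $\ell^1$ norm, and put
$\delta:=\varepsilon/(5(m+1){\rm Card}(N))$.

\pt Given $\sigma$ and $\lambda\in N$, the map
$$(u_1,\dots,u_m)\in\prod_i\ [0,1]^{S_{Q_i}}\ \mapsto\ F\Big(\sum_i\lambda_iu_i\Big)$$
is $mL$-Lipschitz. By Theorem 3.2, it is $\delta$-close in $L^1$ to some $\Psi_\lambda$ depending on at
most $J(mL,\delta)$ coordinates. The list of $\sigma$ consists of these coordinates, for all
$\lambda\in N$, padded to length $D:={\rm Card}(N)J(mL,\delta)$. No choice is needed: there are
finitely many possible lists, and a linear order on $V$ singles out the least suitable one.

\pt Assume that all the entries of $\sigma$ are $\geq Q$, and put
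$b_\sigma:=S_Q\setminus\{e_p(\sigma)|Q\mid p<D\}$. If the $u_i$'s are independent and uniform, then
$$\EE\ I_Q\Big(\sum_i\lambda_iu_i,\ b_\sigma\Big)\leq2\delta\quad\mbox{for each }\lambda\in N.\eqno(3)$$
Indeed, choose $j$ with $\lambda_j=1$. Adding $u$, or $u+1_{b_\sigma}u'$, to $\sum_i\lambda_iu_i$
amounts to adding its pullback to $u_j$, mod $1$. Both resulting tuples are uniform. They agree at all
coordinates in the list of $\sigma$, so $\Psi_\lambda$ has the same value at both. This gives (3).

\pt Now let $Q_0,\dots,Q_m\geq Q$. The $i$th facet of $\Sigma_{m+1}$ is a copy of $\Sigma_m$, and
contains a copy $N_i$ of $N$. Choose $u_0,\dots,u_m$ at random, and put
$x_\lambda:=\sum_{i\leq m}\lambda_iu_i$. By (3) and Markov's inequality, the probability that
$I_Q(x_\lambda,b_{\sigma_i})>\frac\varepsilon2$ for some $i\leq m$ and some $\lambda\in N_i$ is at most
$\frac45$. Fix $u_0,\dots,u_m$ for which this does not happen.

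If $s\in b_{\sigma_i}$, then $I_Q(x_\lambda,\{s\})\leq\varepsilon$ on $N_i$, by (2). As the influence
is $2L$-Lipschitz, $I_Q(x_\lambda,\{s\})\leq2\varepsilon$ on the whole $i$th facet. So the open set
$$O_s:=\{\lambda\in\Sigma_{m+1}\mid s\mbox{ is heavy at }x_\lambda\}$$
misses the $i$th facet.

\pt Suppose that the lemma fails. Then each $s\in S_Q$ is in some $b_{\sigma_{i(s)}}$. Put
$O^i:=\bigcup_{i(s)=i}O_s$. These $m+1$ open sets cover the simplex by Lemma 3.3, and $O^i$ misses the
$i$th facet. A subordinate partition of unity defines a continuous map from the simplex into itself
which preserves each face. Such a map is onto, by Sperner's lemma. A preimage of the barycenter is in
all the $O^i$'s, and thus in $m+1$ of the $O_s$'s. This contradicts Lemma 3.3.\qed

\pf{Notation} If $\QQ$ is a finite sequence in $\cal P$, then $E(\QQ)$ is the set of all
$e_p(\sigma)$, where $p<D$ and $\sigma$ is an $m$-tuple of entries of $\QQ$. We write $\QQ\geq Q$ if
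all the entries of $\QQ$ are $\geq Q$. Two sequences $\QQ,\QQ'\geq Q$ are
\underline{separated at $Q$} if $s|Q\neq s'|Q$ for all $s\in E(\QQ)$ and $s'\in E(\QQ')$. They are
then separated at any larger element of $\cal P$ which is below both.

\begin{lem} There is an integer $n$ with the following property. If $(R_1,\dots,R_n)\geq Q$, then
there is $0<j<n$ such that $(R_1,\dots,R_j)$ and $(R_{j+1},\dots,R_n)$ are not separated at
$Q$.\end{lem}

\pf{Proof} We color each increasing $(m+1)$-tuple $\tau$ of indices by a sequence $(p_0,\dots,p_m)$
given by Lemma 3.4 for the corresponding $R_i$'s. Let $s(\tau)\in S_Q$ be the common restriction. If
$n$ is large enough in terms of $m$ and $D$, then Ramsey's theorem gives a homogeneous set of $2m$
indices.

On this set, $s(\tau)$ is determined by $\tau$ with its $i$th entry omitted, for each $i$. Any two
increasing tuples can be joined by changing one entry at a time, so $s(\tau)$ has a constant value $s$.
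Then $s$ is the restriction of an element of the list of the first $m$ indices of the homogeneous set,
and also of an element of the list of the last $m$ indices. We take for $j$ the $m$th index.\qed

We say that $\FF\subseteq{\cal P}^l$, where $l\geq1$, is \underline{cofinal} if for each
$Q\in\cal P$ it contains some $\QQ\geq Q$. Since $\cal P$ is directed, one piece of any finite
partition of a cofinal set is cofinal.

\begin{lem} Assume that $C$ is not satisfiable. Let $\FF\subseteq{\cal P}^l$ be cofinal,
$Q\in\cal P$ and $r\geq1$. Then there are $Q'\geq Q$ and cofinal sets
$\FF_1,\dots,\FF_r\subseteq\FF$, made of sequences $\geq Q'$, such that each member of $\FF_i$ is
separated at $Q'$ from each member of $\FF_{i'}$ if $i\neq i'$.\end{lem}

\pf{Proof} There are $Dl^m$ maps $e$ on ${\cal P}^l$ such that the values $e(\QQ)$ enumerate
$E(\QQ)$. Fix one of them, and a cofinal set $\FF'$. For $v\in V$ and $\eta\in2$, put
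$$\FF'(e,v,\eta):=\{\QQ\in\FF'\mid e(\QQ)(v)\mbox{ is defined and equal to }\eta\}.$$
For each $v$, at least one of these two sets is cofinal, since the set where $e(\QQ)(v)$ is undefined
is not.

\pt For some $v$, both are cofinal. Otherwise, let $g(v)$ be the unique $\eta$ giving a cofinal set,
and let $c\in C$. If $\QQ\in\FF'$ is large enough, then $e(\QQ)$ satisfies $c$, and agrees with $g$ on
the finitely many variables of $c$. So $g$ satisfies $C$, which is absurd.

\pt Consequently, given two cofinal sets $\FF',\FF''$ and two of our maps $e',e''$, there are $v$ and
$\eta$ such that $\FF'(e',v,\eta)$ and $\FF''(e'',v,1-\eta)$ are cofinal. We start with $\FF_i:=\FF$
for each $i$, and shrink $\FF_i$ and $\FF_{i'}$ in this way for each $i<i'$ and each pair $(e',e'')$.
This takes finitely many steps. Finally, we choose $Q'\geq Q$ containing all the variables $v$ that
were used, and keep only the sequences $\geq Q'$.\qed

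\pf{Proof of Theorem 3.1} Suppose that $C$ is not satisfiable, and let $n$ be given by Lemma 3.5. By
induction on $h\leq n$, we construct $Q\in\cal P$, $l\geq1$ and a cofinal $\FF\subseteq{\cal P}^l$ with
the following property:
\begin{quote}
$(*)_h$\ \ If $\QQ\in\FF$, then $\QQ\geq Q$, and any $(R_1,\dots,R_{n-h})\geq Q$ can be continued by
entries of $\QQ$ to a sequence $(R_1,\dots,R_n)$ such that $(R_1,\dots,R_j)$ and
$(R_{j+1},\dots,R_n)$ are separated at $Q$ whenever $n-h\leq j<n$.
\end{quote}
This is enough, since $(*)_n$ contradicts Lemma 3.5.

\pt For $h=0$, we take any $Q$, $l:=1$, and $\FF:=\{R\in{\cal P}\mid R\geq Q\}$.

\pt Assume that $Q$ and $\FF$ satisfy $(*)_h$, where $h<n$. We apply Lemma 3.6 with $r:=Dn^m+1$. Let
$\FF'$ be the set of concatenations $\QQ_1\dots\QQ_r$ with $\QQ_i\in\FF_i$. It is cofinal. We check
that $Q'$ and $\FF'$ satisfy $(*)_{h+1}$.

Let $\QQ_1\dots\QQ_r\in\FF'$ and ${\bf R}:=(R_1,\dots,R_{n-h-1})\geq Q'$. The set $E({\bf R})$ has
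fewer than $r$ elements, and the $\QQ_i$'s are pairwise separated at $Q'$. So some $\QQ_i$ is separated
from $\bf R$ at $Q'$. Let $R_{n-h}$ be any entry of $\QQ_i$, and continue by entries of $\QQ_i$ as
$(*)_h$ allows. This gives the separation for $j\geq n-h$. It also holds for $j=n-h-1$, since
$E(R_{n-h},\dots,R_n)\subseteq E(\QQ_i)$.\qed

\section{From analytic graphs to hyperfinite forests.}

\begin{thm} ($\AD$) Let $(H_t)$ be an analytic family of symmetric relations on a nonempty Polish
space $Y$, and let $k\geq3$. There is a closed family $(G_t)$ of hyperfinite forests of degree at most
$k$ such that, for each $t$, $G_t\preceq H_t$, and $\chi(G_t)\leq k$ implies $\chi(H_t)\leq k$.
\end{thm}

\pf{Proof} We first prepare auxiliary labels, which will ensure acyclicity and hyperfiniteness.

\pt Let $(g_{i,n})_{i<k,n\in\omega}$ be a generic family of permutations of $\omega$. Each set
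$\{g_{i,n}\mid n\in\omega\}$ is dense in $S_\infty$. The family freely generates a group $\Lambda$,
since finite information on the $g_{i,n}$'s can always be extended so that a given nontrivial reduced
word moves a point. The group $\Lambda$ acts freely on $S_\infty$ by left translation. Every countable
Borel equivalence relation on a Polish space is hyperfinite on an invariant comeager Borel set (see
12.1 in [K-M]). So there is a $\Lambda$-invariant dense $G_\delta$ set $Z\subseteq S_\infty$ on which
the orbit relation is hyperfinite.

Let $\rho=(\rho_0,\rho_1):\omega^\omega\to Y\times Z$ be a continuous surjection. For $i<k$, we choose
a closed family $(W_{i,t})_t$ of subsets of $(\omega^\omega)^3$ such that
$$\exists w\ (\alpha,\beta,w)\in W_{i,t}\ \Leftrightarrow\
(\rho_0(\alpha),\rho_0(\beta))\in H_t\ \mbox{ and }\ \exists n\ \
\rho_1(\beta)=g_{i,n}^{\pm1}\rho_1(\alpha).$$
The right hand side is symmetric, so we may assume that $W_{i,t}$ is symmetric in $\alpha$ and
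$\beta$.

\pt Let $\Gamma$ be the free product of $k$ groups of order two, with generators
$a_0,\dots,a_{k-1}$. Its Cayley tree has the edges $\{\gamma,\gamma a_i\}$, said to be of type $i$. Let
$X$ be the Polish space of all labelings $\ell$ of the vertices and the edges of this tree by elements
of $\omega^\omega$. The group $\Gamma$ acts on $X$ by $(\gamma\ell)(y):=\ell(\gamma^{-1}y)$. We set
$$X_t:=\big\{\ell\in X\mid\forall\gamma\ \forall i\ \
\big(\ell(\gamma),\ell(\gamma a_i),\ell(\{\gamma,\gamma a_i\})\big)\in W_{i,t}\big\},$$
$$G_t:=\{(\ell,a_i\ell)\mid\ell\in X_t\mbox{ and }i<k\}.$$
The set $X_t$ is invariant, the family $(G_t)$ is closed, and $\ell\mapsto\rho_0(\ell(1))$ is a
homomorphism from $G_t$ into $H_t$.

Consecutive edges of a path in the tree have different types. So if $\ell\in X_t$, the values of
$\rho_1\circ\ell$ at two distinct vertices differ by a nontrivial reduced word of $\Lambda$, and are
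distinct. Hence $\Gamma$ acts freely on $X_t$, and $G_t$ is a forest in which the points of $X_t$ have
degree $k$. Moreover, $\ell\mapsto\rho_1(\ell(1))$ sends each $\Gamma$-orbit in $X_t$ injectively into
a $\Lambda$-orbit in $Z$. Pulling back the finite equivalence relations within each $\Gamma$-orbit
shows that $G_t$ is hyperfinite.

\pt Now fix $t$ and a coloring $c:X\to k$ of $G_t$. The depth of a vertex is its distance to $1$, and
the depth of an edge is that of its deeper endpoint. The $i$th branch consists of the reduced words
beginning with $a_i$, and of the edges containing such a word.

For $\alpha\in\omega^\omega$ and $i<k$, we define a game ${\cal G}(\alpha,i)$ on integers. The players
build $\ell\in X$ with $\ell(1)=\alpha$. Player I owns the $i$th branch, and Player II owns the other
branches. In round $n\geq1$, first I and then II extend their labels, so that each object of depth
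$1\leq r\leq n$ has $n-r+1$ digits. A move is \underline{legal} if, for each edge of depth $r\leq n$
owned by the player, say of type $j$, the first $n-r+1$ digits of the labels of its endpoints and of
the edge itself can be extended to a triple in $W_{j,t}$.

The first player to make an illegal move loses. If all moves are legal, then $\ell\in X_t$ since the
sets $W_{j,t}$ are closed, and II wins if and only if $c(\ell)=i$.\bigskip

\noindent{\bf Claim 1.} {\it For each $\alpha$, II has a winning strategy in some
${\cal G}(\alpha,i)$.}\medskip

Otherwise, by $\AD$, I has a winning strategy in each of the $k$ games. We let these strategies build
the $k$ branches simultaneously, each one reading the moves of the others as the moves of II. This is
possible since I moves first in each round. If all the moves before round $n$ are legal, then so are
those of round $n$, because the strategies are winning. We get $\ell\in X_t$ with $c(\ell)\neq i$ for
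each $i<k$, which is absurd.\bigskip

\noindent{\bf Claim 2.} {\it If $(\alpha,\beta,w)\in W_{i,t}$, then II does not have winning
strategies in both ${\cal G}(\alpha,i)$ and ${\cal G}(\beta,i)$.}\medskip

Suppose that such strategies exist. We build $\ell$ with $\ell(1)=\alpha$, $\ell(a_i)=\beta$ and
$\ell(\{1,a_i\})=w$, so that $\ell$ is a run of the first game and $a_i\ell$ is a run of the second
one, with II following the strategies. Multiplication by $a_i$ sends the objects of depth $r$ owned by
II onto the objects of depth $r+1$ owned by I. So the move of I in round $n$ of either game is given by
the first $n$ digits of $\alpha$, $\beta$, $w$, and by the moves of II before round $n$ in the other
game. It is legal if those moves were. By induction, all moves are legal. Thus $\ell\in X_t$ and
$c(\ell)=c(a_i\ell)=i$, which is absurd.

\pt Let $Z_{y,i}$ be the set of $z\in Z$ such that II has a winning strategy in ${\cal G}(\alpha,i)$
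for some $\alpha$ with $\rho(\alpha)=(y,z)$. By Claim 1, $Z=\bigcup_{i<k}Z_{y,i}$. Let $c'(y)$ be the
least $i$ for which $Z_{y,i}$ is not meager.

Suppose that $(y,y')\in H_t$ and $c'(y)=c'(y')=i$. By the Baire property, $Z_{y,i}$ and $Z_{y',i}$ are
comeager in nonempty open sets. By density, some $g_{i,n}$ moves the first open set so that it meets
the second one. This gives $z\in Z_{y,i}$ with $g_{i,n}z\in Z_{y',i}$, which contradicts Claim 2. So
$c'$ is a coloring of $H_t$.\qed

\pf{Proof of Theorem 1.3} (a) Lemmas 2.3 and 2.4 and Theorem 3.1 give an analytic family $(H_t)$ of
symmetric relations such that $\chi(H_t)\leq3$ if $t\in P$, and $H_t$ has no finite coloring if
$t\notin P$. We apply Theorem 4.1. If $t\in P$, then $\chi(G_t)\leq3$ since $G_t\preceq H_t$. If
$t\notin P$, then $G_t$ has no $k$-coloring. Finally, a Borel graph of degree at most $k$ has a Borel
$(k+1)$-coloring (see 4.6 in [K-S-T]).\medskip

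\noindent(b) We take the disjoint union, over $k\geq3$, of the families given by (a).\qed

\pf{Remark} The family $(G_t)$ depends only on the formula defining $P$, and not on the model. Consider
the $\Sig$ sentence ``$\mathbb R^\#$ exists'', which is false in $L(\mathbb R)$. We get one closed,
locally finite forest which, under $\AD^+$, is 3-colorable if $\mathbb R^\#$ exists, and has no finite
coloring in $L(\mathbb R)$. So two models of determinacy with the same reals can disagree on whether a
closed graph is finitely colorable.

\section{Other dimensions, and the absence of a basis.}

\pf{Proof of Theorem 1.4} (a) The case $\kappa=1$ is trivial. In the other cases, suppose that $A$ has
a coloring into $\kappa$, but no Borel one. We apply Theorem 1.2, to the symmetrization of $A$ if
$d=\kappa=2$. Composing the coloring with the homomorphism gives a coloring of the obstruction. It is
Baire measurable by $\AD$, which is absurd.\medskip

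\noindent(b) Let $P$ be $\Sig$, and let $(G_t)$ be the family on a space $X$ given by Theorem 1.3.(b).
It settles the case $d=2$. For $d\geq3$, let $A_t\subseteq(X^2)^d$ consist of the sequences
$$\big((x_0,x_1),(x_1,x_2),(x_2,x_3),\dots\big)$$
with $(x_i,x_{i+1})\in G_t$ for $i<3$, where any further entries repeat $(x_2,x_3)$. This is a closed
family of digraphs.

\pt If $t\in P$, let $c:X\to3$ be a coloring of $G_t$. We color $(x,y)$ according to whether
$c(x)<c(y)$. There is no strictly monotone sequence of four elements of $3$, so $\chi(A_t)\leq2$.

\pt Assume that $c':X^2\to k$ is a finite coloring of $A_t$. For $x\in X$ and $j<k$, let $h_j(x)$ be
the largest number of steps of a $G_t$-walk from $x$ all of whose steps have color $j$. Then
$h_j(x)\leq2$. If $(x,y)\in G_t$ has color $j$, then $h_j(x)>h_j(y)$. So $x\mapsto(h_j(x))_{j<k}$ is a
finite coloring of $G_t$, and $t\in P$.\qed

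\pf{Proof of Theorem 1.5} Choose $P\in\Sig\setminus\Del$, and a closed family $(A_t)$ such that $A_t$
has the property exactly when $t\in P$. If $(B_r)$ and $R$ existed, we would have
$$t\notin P\ \Leftrightarrow\ \exists r\ (r\in R\mbox{ and }B_r\preceq A_t).$$
A map between Polish spaces is coded by a set of reals, and being a homomorphism from $B_r$ into $A_t$
is a projective condition on $r$, $t$ and this set. So the right hand side is $\Sig$, and $P$ is
$\Del$, which is absurd. The argument is the same for Borel or continuous homomorphisms.\qed

\section{Other finite targets.}

We use the bounded width theorem of Barto and Kozik [B-K], in the form given in [B-O-P] and [B-K-W].
A \underline{primitive positive} formula is an existentially quantified conjunction of atomic formulas,
equality being allowed.

\begin{thm} (Barto, Kozik) Assume that $\mathbb B$, with domain $B$, does not have bounded width. Then
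there are a prime $p$, an integer $n\geq1$, and a structure on $B^n$, whose relations have primitive
positive definitions in $\mathbb B$, which has homomorphisms to and from
$$\big(\mathbb F_p,\ \{(a,b,c)\mid a+b=c\},\ \{1\}\big).$$\end{thm}

\begin{lem} ($\AD$) Let $(K_t)$ be an analytic family of sets of infinite clauses over $V_0$, and let
$p$ be prime. There is an analytic family $(L_t)$ of systems of equations of the forms $x+y=z$ and
$x=1$ such that $L_t$ has a solution in $\mathbb F_p$ if and only if $K_t$ is satisfiable.\end{lem}

\pf{Proof} Let $\alpha,\beta,\gamma$ range over the Polish space of finite propositional formulas with
variables in $V_0$. There is an unknown $[\alpha]$ for each formula, and an unknown
$[\bar\alpha,\lambda]$ for each sequence $\bar\alpha=(\alpha_n)_{n\in\omega}$ of formulas and each
$\lambda\in\mathbb F_p^\omega$. For a clause $c=(v_n,\varepsilon_n)_n$, let $c_n$ be the formula saying
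that $n$ is the least integer such that $v_n$ has the value $\varepsilon_n$. The equations of $L_t$ are
the following:\medskip

- $[\top]=1$, and $[\alpha]+[\beta]=[\gamma]$ if $\alpha,\beta$ are incompatible and $\gamma$ is
equivalent to $\alpha\vee\beta$.\medskip

- $[\bar\alpha,\lambda]+[\bar\alpha,\lambda']=[\bar\alpha,\lambda+\lambda']$ and
$[\bar\alpha,1_{\{n\}}]=[\alpha_n]$, if the $\alpha_n$'s are pairwise incompatible.\medskip

- $[(\alpha\wedge c_n)_n,1_\omega]=[\alpha]$, for each $\alpha$ and each $c\in K_t$.\medskip

\noindent The first line implies that $[\bot]=0$, so an equality $x=y$ can be written $x+[\bot]=y$.

\pt If $g$ satisfies $K_t$, we let $[\alpha]$ be the truth value of $\alpha$ under $g$. We set
$[\bar\alpha,\lambda]:=\sum_n\lambda_n[\alpha_n]$ if the $\alpha_n$'s are pairwise incompatible, and
$0$ otherwise. This solves $L_t$.

\pt Conversely, fix a solution. If the $\alpha_n$'s are pairwise incompatible, then
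$\lambda\mapsto[\bar\alpha,\lambda]$ is a Baire measurable group homomorphism. It is therefore
continuous (see 9.10 in [K]). So $[\alpha_n]=0$ for all but finitely many $n$, and
$[\bar\alpha,1_\omega]=\sum_n[\alpha_n]$.

Call $\alpha$ null if $[\beta]=0$ for each $\beta$ implying $\alpha$. The null formulas form a proper
ideal, and there is no infinite sequence of pairwise incompatible non-null formulas. By DC, some
non-null $\alpha$ cannot be split into two incompatible non-null formulas. Strengthening $\alpha$, we
may assume that $[\alpha]\neq0$.

The formulas $\beta$ for which $\alpha\wedge\beta$ is non-null form an ultrafilter. So they are the
formulas true under some $g:V_0\to2$. If $c\in K_t$, then $\sum_n[\alpha\wedge c_n]=[\alpha]\neq0$.
Thus some $c_n$ is true under $g$, and $g$ satisfies $c$.\qed

\pf{Proof of Theorem 1.6} The property is clearly $\Sig$. Let $P$ be $\Sig$, let $p$ and $n$ be given
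by Theorem 6.1, and let $(L_t)$ be given by Lemmas 2.3 and 6.2. We replace each unknown by $n$
variables. We replace each equation by the atomic formulas of the corresponding primitive positive
definition, using new variables, indexed by the equation, for the quantified ones. We get an analytic
family of sets of atomic formulas, the $t$th set being satisfiable in $\mathbb B$ exactly when
$t\in P$.

It remains to remove the equalities. They generate an analytic family $(\sim_t)$ of equivalence
relations on the variables. We drop them, and close the other atomic formulas under the replacement of
any entry by a $\sim_t$-equivalent variable. This defines an analytic family $(\mathbb A_t)$ of
structures. A solution of the original formulas is a homomorphism from $\mathbb A_t$ into $\mathbb B$.
Conversely, let $h$ be such a homomorphism, and order $B$ linearly. Then
$x\mapsto\min\{h(y)\mid y\sim_tx\}$ solves the original formulas, since each of their entries can be
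replaced by a variable at which the minimum is attained.\qed

\pf{Question} Can $\AD^+$ be weakened to $\AD$ in Theorem 1.3? We needed it only to find the Skolem
functions in Lemma 2.3.

\section{References.}

\begin{list}{}{\leftmargin=2em\itemindent=-2em\itemsep=0pt\parsep=1pt}
\item {[A]} T. Austin, On the failure of concentration for the $\ell^\infty$-ball,
{\it Israel J. Math.} 211 (2016), 221-238
\item {[B-K]} L. Barto and M. Kozik, Constraint satisfaction problems solvable by local consistency
methods, {\it J. ACM} 61 (2014), Art. 3
\item {[B-K-W]} L. Barto, A. Krokhin and R. Willard, Polymorphisms, and how to use them,
{\it Dagstuhl Follow-Ups} 7 (2017), 1-44
\item {[B-O-P]} L. Barto, J. Opr\v sal and M. Pinsker, The wonderland of reflections,
{\it Israel J. Math.} 223 (2018), 363-398
\item {[Bo]} B. Bodor, Equivalences of promise compactness principles, arXiv:2604.08365
\item {[B-C-G-G-R-V]} S. Brandt, Y.-J. Chang, J. Greb\'\i k, C. Grunau, V. Rozho\v n and
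Z. Vidny\'anszky, On homomorphism graphs, {\it Forum Math. Pi} 12 (2024)
\item {[C-M-S-V]} R. Carroy, B. D. Miller, D. Schrittesser and Z. Vidny\'anszky, Minimal definable
graphs of definable chromatic number at least three, {\it Forum Math. Sigma} 9 (2021)
\item {[C-J-M-S-T]} C. T. Conley, S. Jackson, A. S. Marks, B. Seward and R. Tucker-Drob,
Hyperfiniteness and Borel combinatorics, {\it J. Eur. Math. Soc.} 22 (2020), 877-892
\item {[D-M-R]} I. Dinur, E. Mossel and O. Regev, Conditional hardness for approximate coloring,
{\it SIAM J. Comput.} 39 (2009), 843-873
\item {[G-V]} J. Greb\'\i k and Z. Vidny\'anszky, Complexity of linear equations and infinite gadgets,
arXiv:2501.06114
\item {[K]} A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995
\item {[K-M]} A. S. Kechris and B. D. Miller, {\it Topics in Orbit Equivalence}, Lecture Notes in
Math. 1852, Springer-Verlag, 2004
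\item {[K-S-T]} A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers,
{\it Adv. Math.} 141 (1999), 1-44
\item {[La]} P. B. Larson, {\it Extensions of the Axiom of Determinacy}, Amer. Math. Soc., 2023
\item {[L\"a]} H. L\"auchli, Coloring infinite graphs and the Boolean prime ideal theorem,
{\it Israel J. Math.} 9 (1971), 422-429
\item {[L]} D. Lecomte, A dichotomy characterizing analytic digraphs of uncountable Borel chromatic
number in any dimension, {\it Trans. Amer. Math. Soc.} 361 (2009), 4181-4193
\item {[M]} A. S. Marks, A determinacy approach to Borel combinatorics, {\it J. Amer. Math. Soc.} 29
(2016), 579-600
\item {[M-S]} D. A. Martin and J. R. Steel, The extent of scales in $L(\mathbb R)$, in
{\it Cabal Seminar 79-81}, Lecture Notes in Math. 1019, Springer-Verlag, 1983, 86-96
\item {[R-S]} A. Rettich and L. Serafin, Projective chromatic numbers, arXiv:2604.21813
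\item {[T]} R. Thornton, An algebraic approach to Borel CSPs, arXiv:2203.16712
\item {[T-V]} S. Todor\v cevi\'c and Z. Vidny\'anszky, A complexity problem for Borel graphs,
{\it Invent. Math.} 226 (2021), 225-249
\end{list}

\end{document}
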